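# Non-integral variations of Hodge structure with prescribed trace ring: density in moduli, and symplectic monodromy in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi and Lam constructed, in each genus $g\ge2$, infinitely many curves carrying a rank two factor of a non-integral $\mathbb Q$VHS whose trace ring contains $\mathbb Z[S^{-1}]$. We show that the trace ring can be taken equal to $\mathbb Z[S^{-1}]$ on a set of curves that is analytically dense in moduli. We prove an analogue over every real number field and in every signature. For every $r\ge 2$ we also construct examples on projective curves with trace ring $\mathbb Z[S^{-1}]$ and monodromy Zariski dense in $\mathrm{Sp}_{2r}$.

## 1. Introduction

All variations of Hodge structure (VHS) are pure and polarized. The *trace ring* of a local system is the ring generated by the traces of its monodromy. Let $S$ be a finite set of primes. Following [BL], an irreducible complex local system has **property $(P_S)$** if it has trivial determinant, is a complex direct factor of an irreducible $\mathbb Q$VHS, and has trace ring *equal* to $\mathbb Z[S^{-1}]$. Property $(\widetilde P_S)$ asks only that the trace ring *contain* $\mathbb Z[S^{-1}]$.

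### Previous results

Baldi and Lam [BL, Theorems 1.2 and 1.6] prove that for $g\ge2$ and $S\neq\emptyset$, infinitely many curves of genus $g$ have a uniformizing local system with property $(\widetilde P_S)$. They obtain $(P_S)$ for infinitely many four-punctured spheres. They ask what happens for the rings $\mathcal O_{K,S}$ and for other signatures [BL, Question 5.3]. For monodromy larger than $\mathrm{SL}_2$, they know no strategy to produce non-trivial examples [BL, Remark 1.7].

Hu and Zuo [HZ] have since constructed non-uniformizing, non-integral $\mathbb Q$VHS, again of rank two. The following results on the arithmetic side are also relevant.

- Takeuchi [Ta] proved that Fuchsian groups in $\mathrm{SL}_2(\mathbb Q)$ are dense in Teichmüller space. Audibert and Zshornack [AZ] extended this to Hitchin components. These results do not control denominators.
- Vinberg [Vi] obtained cocompact rational Fuchsian groups with varying rings of definition from a one-parameter family of quadrilaterals. The bare existence of infinitely many curves with $(P_S)$ can be extracted from this family; compare [BL, Remark 6.5].
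- Cosac and Dória [CD, Theorem 3.13] realized every totally real field of odd prime degree as the invariant trace field of a genus $g$ surface with integral traces.
- Coccia and Litt [CL] proved that integral points of $\mathrm{SL}_2$-character varieties become Zariski dense after a field extension.

### New results

**Theorem A.** *Let $g\ge2$ and let $S$ be a non-empty finite set of primes. The curves whose uniformizing local system has property $(P_S)$ are dense in $M_g(\mathbb C)$ for the analytic topology.*

*If $g$ is odd and $p^2-1$ divides $2g-2$ for some $p\in S$, density still holds when the monodromy is also required to lie in $\mathrm{SL}_2(\mathbb Z[S^{-1}])$.*

As in [BL], these local systems have discrete and faithful monodromy. In the second case they are themselves $\mathbb Q$VHS of rank two.

Theorem A is a special case of the next result. Let $\mathcal T=\mathcal T_{g,n}$ be the Teichmüller space of complete finite-area hyperbolic structures on a surface $\Sigma$ of genus $g$ with $n$ punctures, where $3g-3+n>0$. For $x\in\mathcal T$, let $\rho_x:\pi_1(\Sigma)\to\mathrm{SL}_2(\mathbb R)$ be a lift of the holonomy. Its trace ring does not depend on the lift.

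**Theorem B.** *Let $K\subset\mathbb R$ be a number field, $S$ a finite set of finite places, and $R=\mathcal O_{K,S}$. Assume $R\ne\mathbb Z$.*

1. *The points of $\mathcal T$ whose trace ring is a subring of finite index in $R$ are dense in $\mathcal T$.*
2. *Suppose that $n>0$, or that $g$ is odd and $2g-2\in(\epsilon^2-1)R$ for some unit $\epsilon>1$ of $R$. Then (1) still holds when $\rho_x$ is also required to be conjugate into $\mathrm{SL}_2(R)$.*
3. *"Finite index" cannot be replaced by equality. For every $(g,n)$ there is a totally real $K$ such that no point of $\mathcal T_{g,n}$ has trace ring $\mathcal O_K$.*

This answers [BL, Question 5.3] for $\mathrm{SL}_2$: the trace field statement holds in every signature, and the trace ring statement fails in every signature. The hypothesis $R\neq\mathbb Z$ is necessary, because the points with integer traces form a discrete set.

**Theorem C.** *Let $X$ be the smooth projective curve $y^6=f(x)$, where $f$ is any squarefree polynomial of degree five. Let $Y$ be a smooth projective curve with a non-constant map to $X$. Let $r\ge2$ and let $S$ be a non-empty finite set of primes.*

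*Then $Y$ carries infinitely many non-isomorphic local systems of rank $2r$ with property $(P_S)$ whose monodromy is a Zariski dense subgroup of $\mathrm{Sp}_{2r}(\mathbb R)$. If $r\ge4$ or $2\notin S$, they are defined over $\mathbb Q$ and are themselves $\mathbb Q$VHS of type $\{(1,0),(0,1)\}$.*

*There are infinitely many such curves $Y$ in genus $10$ and in each genus $g\ge19$.*

These local systems are not unitary, and the curve depends on neither $r$ nor $S$. One may take the Fermat sextic. In particular, Deligne's finiteness theorem for $\mathbb Z$VHS of given rank on a given variety [De] fails over $\mathbb Z[1/p]$, even with full symplectic monodromy. We do not claim that the monodromy in Theorem C is discrete, or that the genus bound is optimal.

### Methods

For Theorem B we move through $\mathcal T$ along twist flows, as in [AZ]. We twist by units, as in constructions of thin surface groups (see for instance [Au]). The difficulty is that $R^\times$ may have rank one, so its logarithms are discrete. We use instead the units of the quadratic extension generated by the holonomy of the twisting curve, and we show that a dense supply of these can be renewed after each twist.

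For Theorem C we apply Katz's middle convolution to non-integral representations into a compact orthogonal group. Baldi and Lam mention direct images of unitary systems and suggest that large monodromy rules them out. Theorem C shows that it does not rule out higher direct images.

## 2. Twisting by units

Fix $R=\mathcal O_{K,S}\ne\mathbb Z$. Let $V$ consist of $S$ and the archimedean places of $K$, and let $v_0\in V$ be the given real place. Then $|V|\ge2$.

A *loop* means an isotopy class of essential, non-peripheral simple closed curves on $\Sigma$. Two loops *cross* if their geometric intersection number is positive. Any two loops are both crossed by some third loop. Write $\ell_\alpha$ for the length function of a loop $\alpha$, and put $t_\alpha(x)=|\operatorname{tr}\rho_x(\alpha)|>2$.

Let $\mathcal A\subset\mathcal T$ denote either of the sets
$$\mathcal T^{\rm tr}=\{x:\rho_x\text{ has all traces in }R\},\qquad \mathcal T^{\rm mat}=\{x:\rho_x\text{ is conjugate into }\mathrm{SL}_2(R)\}.$$

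### Twist lines

Given $x$ and $\alpha$, choose the sign of $c=\pm\rho_x(\alpha)$ so that its eigenvalues are $\lambda>1$ and $\lambda^{-1}$. For $u>0$ put
$$z(u)=u\Pi+u^{-1}(1-\Pi),\qquad \Pi=\frac{c-\lambda^{-1}}{\lambda-\lambda^{-1}}.$$
This matrix has determinant one and commutes with $c$.

If $\alpha$ separates, conjugate the representation on one side of $\alpha$ by $z(u)$. Otherwise, multiply the image of the stable letter of the HNN decomposition along $\alpha$ by $z(u)$. The result is a point $x_u\in\mathcal T$, the Fenchel–Nielsen twist of $x$ through the distance $\pm2\log u$. We call $\{x_u:u>0\}$ the *$\alpha$-twist line* through $x$.

We use two classical facts. If $\beta$ crosses $\alpha$, then $\ell_\beta(x_u)$ is a strictly convex function of $\log u$ [Ke, Wo]. The twist vector fields $\tau_\alpha$ satisfy $\tau_\alpha\ell_\beta=-\tau_\beta\ell_\alpha$ [Wo]. They have the following well-known consequence.

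**Lemma 2.1.** *A non-empty subset of $\mathcal T$ that is invariant under all twist flows equals $\mathcal T$.*

*Proof.* Fix $x$ and a pants decomposition $\{\alpha_i\}$. Choose $\beta_i$ crossing $\alpha_i$ and no other $\alpha_j$. By strict convexity we may assume $\tau_{\alpha_i}\ell_{\beta_i}\neq0$ at $x$, after replacing $\beta_i$ by its Dehn twist about $\alpha_i$ if necessary.

The matrix $(\tau_{\beta_i}\ell_{\alpha_j})$ is then diagonal and invertible at $x$. The $\tau_{\alpha_i}$ span the common kernel of the $d\ell_{\alpha_j}$. So the twist fields span $T_x\mathcal T$. The orbits of the group generated by the flows are therefore open, and $\mathcal T$ is connected. ∎

### Flexible loops

Call $\alpha$ **flexible** at $x\in\mathcal A$ if $t_\alpha(x)^2-4$ is a square in $K_v$ for every $v\in V$, but is not a square in $K$.

The local condition is automatic at $v_0$. At any other $v$ it holds once $|t_\alpha(x)|_v$ is large, because $t^2-4=t^2(1-4t^{-2})$. The next lemma handles the global condition.

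**Lemma 2.2.** *Let $F\in\mathbb R[u^{\pm1}]$ be non-constant, with $F(u)>2$ for all $u>0$. Let $E\subset\mathbb R_{>0}$ be a finitely generated multiplicative group with $F(E)\subset R$. Then $F(u)^2-4$ is a square in $K$ for only finitely many $u\in E$.*

*Proof.* If $F(u)^2-4$ is a square, then $F(u)=\mu+\mu^{-1}$ with $\mu\in R^\times_{>0}$, since $R$ is integrally closed.

Lang's theorem [La] says that an irreducible curve in $(\mathbb C^\times)^2$ with infinitely many points in a finitely generated subgroup is a translate of a subtorus. So if the lemma fails, there are $u_0,\mu_0>0$ and integers $(a,b)\ne(0,0)$ such that
$$F(u_0s^a)=\mu_0s^b+\mu_0^{-1}s^{-b}\quad\text{for all }s\in\mathbb C^\times.$$
Since $F$ is non-constant, $b\ne0$. Choose $s>0$ with $\mu_0s^b=1$. Then $F(u_0s^a)=2$, a contradiction. ∎

Let $\mathcal F_\alpha\subset\mathcal A$ be the set of points where $\alpha$ is flexible. Let $\mathcal F^*_\alpha\subset\mathcal F_\alpha$ be the subset where, in addition, $\mathbb Z[t_\alpha(x)]$ has finite index in $R$.

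**Lemma 2.3.** *Let $x\in\mathcal F_\alpha$ and let $\beta$ cross $\alpha$. Then $\mathcal F_\alpha\cap\mathcal F_\beta^*$ contains a dense subset of the $\alpha$-twist line through $x$.*

*Proof.* **Step 1: integral twists.** The field $L=K(\lambda)\subset\mathbb R$ is quadratic over $K$, and every $v\in V$ splits in it. Extend each $|\cdot|_v$ to $L$, using the given real embedding for $v_0$. Write $u\mapsto\bar u$ for the non-trivial automorphism of $L/K$, and consider the group
$$E=\{u\in R[\lambda]:u>0,\ u\bar u=1\}.$$
If $u=a+b\lambda\in E$ with $a,b\in R$, then $u^{-1}=a+b\lambda^{-1}$, so $z(u)=a+bc$. The twisted representation thus takes values in the $R$-span of the image of $\rho_x$. Hence $x_u\in\mathcal A$. Since $t_\alpha$ is unchanged, $x_u\in\mathcal F_\alpha$.

**Step 2: the size of $E$.** The ring $R[\lambda]$ has finite index in the ring of $S$-integers of $L$. By Dirichlet's theorem its unit group has rank $2|V|-1$. The norm maps this group onto a finite-index subgroup of $R^\times$, which has rank $|V|-1$. So $E$ has rank $|V|$.

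Since $|\bar u|_v=|u|_v^{-1}$ on $E$, the map $u\mapsto(\log|u|_v)_{v\in V}$ determines Dirichlet's logarithmic embedding. It therefore identifies $E$ with a full lattice $\Lambda\subset\mathbb R^V$. The projection of $\Lambda$ to the $v_0$-coordinate is injective. As $|V|\geq2$, its image is dense.

Let $I\subset\mathbb R$ be a non-empty bounded open interval, and put $B_C=I\times(-C,C)^{V\setminus\{v_0\}}$. The open sets $\Lambda-B_C$ increase to $\mathbb R^V$ as $C\to\infty$. Since $\mathbb R^V/\Lambda$ is compact, one of them equals $\mathbb R^V$. For this $C$, every translate of $B_C$ meets $\Lambda$. So for either sign there is a sequence of distinct $u_k\in E$ with
$$\log u_k\in I,\qquad \log|u_k|_v\to\pm\infty\quad\text{for all }v\in V\setminus\{v_0\}.$$

**Step 3: the trace of $\beta$.** By the formula for $z(u)$, we have $t_\beta(x_u)=F(u)$ for some $F\in L[u^{\pm1}]$. It is non-constant because $\beta$ crosses $\alpha$. Choose the sign in Step 2 to be $+$ if $F$ has a term of positive degree, and $-$ otherwise.

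Then $t_k=F(u_k)\in R$ stays bounded at $v_0$, while $|t_k|_v\to\infty$ at every other $v\in V$. Together with Lemma 2.2, this shows that $\beta$ is flexible at $x_{u_k}$ for large $k$.

For large $k$ we also have $|\sigma(t_k)|>|t_k|$ for every non-identity embedding $\sigma:K\to\mathbb C$. Hence $\mathbb Q(t_k)=K$. Moreover $t_k$ is non-integral exactly at the places in $S$, so $R$ is the integral closure of $\mathbb Z[t_k]$ in $K$. Since $R$ is a finitely generated ring, it is a finite $\mathbb Z[t_k]$-module. Thus $mR\subset\mathbb Z[t_k]$ for some integer $m\geq 1$, and the index is finite.

So $x_{u_k}\in\mathcal F_\alpha\cap\mathcal F^*_\beta$ for large $k$. As $I$ was arbitrary, the lemma follows. ∎

**Proposition 2.4.** *If some loop is flexible at some point of $\mathcal A$, then the points of $\mathcal A$ whose trace ring has finite index in $R$ are dense in $\mathcal T$.*

*Proof.* By Lemma 2.3, the closure $\overline{\mathcal F_\alpha}$ is invariant under the twist flow of $\alpha$. The same lemma gives $\overline{\mathcal F_\alpha}\subset\overline{\mathcal F^*_\beta}\subset\overline{\mathcal F_\beta}$ whenever $\beta$ crosses $\alpha$.

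Any two loops are crossed by a third, so all these closures are one and the same set. It is non-empty and invariant under every twist flow. By Lemma 2.1 it is $\mathcal T$. ∎

## 3. Proofs of Theorems A and B

It remains to find one flexible loop. A *seed family* for $\mathcal A$ is a non-constant map $\mathbb R_{>0}\to\mathcal T$, $u\mapsto y_u$, such that:

- for each loop $\alpha$, the function $t_\alpha(y_u)$ lies in $K[u^{\pm1}]$;
- $y_u\in\mathcal A$ for all $u\in R^\times_{>0}$.

**Lemma 3.1.** *If $\mathcal A$ has a seed family, then some loop is flexible at some point of $\mathcal A$.*

*Proof.* Lengths of loops separate the points of $\mathcal T$, so some $F(u)=t_\alpha(y_u)$ is non-constant. Replacing $u$ by $u^{-1}$ if necessary, assume $F$ has a term of positive degree.

By Dirichlet's theorem there is $\eta\in R^\times_{>0}$ with $|\eta|_v>1$ for all $v\in V\setminus\{v_0\}$. At these places $|F(\eta^k)|_v\to\infty$. By Lemma 2.2, $\alpha$ is flexible at $y_{\eta^k}$ for large $k$. ∎

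### Closed surfaces, $\mathcal A=\mathcal T^{\rm tr}$

We use Vinberg's quadrilaterals [Vi, §1]. For $a,b>2$ with $(a-2)(b-2)=4$ there is a hyperbolic quadrilateral with all angles $\pi/3$ whose unit normals $e_1,\dots,e_4$ have doubled Gram matrix
$$(t_{ij})=\begin{pmatrix}2&-1&-a&-1\\-1&2&-1&-b\\-a&-1&2&-1\\-1&-b&-1&2\end{pmatrix}.$$
Take $a=2+2u$ and $b=2+2u^{-1}$.

Identify Minkowski space with the traceless real $2\times2$ matrices, with quadratic form $-\det$. Then $e_i$ represents the reflection in the $i$-th side, and
$$e_i^2=1,\qquad e_ie_j+e_je_i=\operatorname{tr}(e_ie_j)=t_{ij}.$$
These relations express every word of even length as a $\mathbb Z[u^{\pm1}]$-linear combination of $1$, the $e_ie_j$, and $e_1e_2e_3e_4$. They also give
$$\operatorname{tr}(e_1e_2e_3e_4)=\tfrac12(t_{12}t_{34}-t_{13}t_{24}+t_{14}t_{23})=1-2(1+u)(1+u^{-1}).$$
So all traces in the orientation-preserving subgroup of the reflection group lie in $\mathbb Z[u^{\pm1}]$.

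That subgroup is $\langle s_1,\dots,s_4\mid s_i^3,\ s_1s_2s_3s_4\rangle$. The homomorphism to $\mathbb Z/3$ given by $s_i\mapsto(-1)^i$ has torsion-free kernel of Euler characteristic $-2$. This genus two group has a subgroup of index $g-1$, which is a surface group of genus $g$.

We obtain a family $y_u\in\mathcal T_{g,0}$. It is non-constant, because the subgroup contains a power of $e_1e_3$, and $\operatorname{tr}(e_1e_3)=-2-2u$. So it is a seed family.

### Punctured surfaces, either choice of $\mathcal A$

We recall shear coordinates [Pe; Th, §3.4]. Fix an ideal triangulation and give each edge $e$ a weight $s_e>0$. Glue ideal triangles so that the two adjacent to $e$ are isometric to the pair $(\infty,-1,0)$, $(\infty,0,s_e^2)$.

Every triangle of the developed surface is then the image of $(\infty,0,1)$ under a product of elements of $\mathrm{SL}_2(\mathbb Z)$ and matrices $\operatorname{diag}(s_e,s_e^{-1})$. Every holonomy matrix is also such a product.

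The structure is complete exactly when $\sum\log s_e=0$ around each puncture. The solutions of these integral linear equations parametrize $\mathcal T$. Since $\dim\mathcal T>0$, there is a non-zero integer solution $(k_e)$. The weights $s_e=u^{k_e}$ give a seed family with matrices in $\mathrm{SL}_2(\mathbb Z[u^{\pm1}])$.

### Closed surfaces, $\mathcal A=\mathcal T^{\rm mat}$

Let $g=2h+1$ with $4h\in(\epsilon^2-1)R$. Identify the opposite sides of a $4h$-gon and join its centre to its corners. This triangulates a genus $h$ surface with two vertices, of valences $4h$ and $8h$. Remove the vertices. Give one spoke the weight $\epsilon$ and all other edges the weight $1$.

The holonomy lies in $\mathrm{PSL}_2(R)$. The metric completion is a compact surface with two geodesic boundary components [Th, §3.4].

Consider a vertex of valence $m\in\{4h,8h\}$. After applying an element of $\mathrm{PSL}_2(R)$, the triangles around it, starting from the special spoke, are $(\infty,j,j+1)$ for $0\le j<m$. The next one is $(\infty,m,m+\epsilon^2)$. So the holonomy around the vertex is $z\mapsto\epsilon^2z+m$. Its axis is the vertical line over
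$$z_0=\frac{m}{1-\epsilon^2}\in R.$$
Reflection in this line is represented by $\begin{pmatrix}-1&2z_0\\0&1\end{pmatrix}\in\mathrm{GL}_2(R)$, of determinant $-1$.

The double of the compact surface is a closed hyperbolic surface of genus $2h+1$. Its holonomy consists of words in the old holonomy and the two reflections, with an even number of reflections. It therefore lies in $\mathrm{PSL}_2(R)$.

Finally, twist along one of the two doubling geodesics. After translation by $z_0$, its holonomy is diagonal, and so is $z(u)$. The twisted representations have matrices in $\mathrm{SL}_2(R[u^{\pm1}])$ and form a seed family.

### Conclusion

*Proof of Theorem B.* Parts (1) and (2) follow from the three constructions, Lemma 3.1 and Proposition 2.4.

For (3) we use Dedekind's argument on common index divisors. If $\pi_1(\Sigma)$ has $k$ generators, every trace ring is generated by $N=2^k-1$ traces [Ho]. So it has at most $2^N$ ring homomorphisms to $\mathbb F_2$.

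Choose a totally real field $K$ of degree greater than $2^N$ in which $2$ splits completely. For example, adjoin to $\mathbb Q$ the square roots of sufficiently many primes congruent to $1$ modulo $8$. Then $\mathcal O_K$ has $[K:\mathbb Q]>2^N$ homomorphisms to $\mathbb F_2$, so it is not a trace ring. ∎

*Proof of Theorem A.* Apply Theorem B with $K=\mathbb Q$, taking $\epsilon=p$ for the second assertion. The ring $\mathbb Z[S^{-1}]$ has no proper subring of finite index.

A uniformizing local system is non-unitary, is Zariski dense in $\mathrm{SL}_2$, and underlies a VHS. When its traces are rational, it is a complex direct factor of a $\mathbb Q$VHS by [BL, Lemma 2.2]. By semisimplicity it is a factor of an irreducible one. ∎

## 4. From compact orthogonal groups to symplectic VHS

### A criterion for Zariski density

Put $\zeta=e^{\pi i/3}$. The second half of the next proof is the symplectic case of a theorem of Kostant (see [Ka1, Chapter 1]).

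**Lemma 4.1.** *Let $W$ be a complex symplectic space of dimension at least four, and let $\Gamma\subset\mathrm{Sp}(W)$ be infinite and irreducible. Suppose $\Gamma$ is generated by semisimple elements $B_k$ with eigenvalues in $\{1,\zeta,\zeta^{-1}\}$, and that $\operatorname{rk}(B_1-1)=2$. Then $\Gamma$ is Zariski dense in $\mathrm{Sp}(W)$.*

*Proof.* Write $B_k=\exp(\pi i h_k/3)$, where $h_k\in\mathfrak{sp}(W)$ is semisimple with eigenvalues in $\{0,\pm1\}$. The eigenvalues of $\operatorname{ad}h_k$ lie in $\{-2,\dots,2\}$, and $\zeta^{-2},\dots,\zeta^2$ are distinct. So $\operatorname{ad}h_k$ is a polynomial in $\operatorname{Ad}B_k$.

Let $\mathfrak g\neq0$ be the Lie algebra of the Zariski closure of $\Gamma$. We have shown that it is normalized by the Lie algebra $\mathfrak h$ generated by the $h_k$. Since $\mathfrak{sp}(W)$ is simple, it suffices to prove $\mathfrak h=\mathfrak{sp}(W)$.

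The algebra $\mathfrak h$ acts irreducibly, because each $B_k$ is a polynomial in $h_k$. Grade $W$, $\mathfrak h$ and $\mathfrak s=\mathfrak{sp}(W)\cong\operatorname{Sym}^2W$ by $h_1$. The spaces $W_{\pm1}$ are lines, and $\mathfrak h_{\le0}$ preserves $W_{-1}$. By irreducibility and the Poincaré–Birkhoff–Witt theorem, $W_{-1}$ generates $W$ under $\mathfrak h_{>0}$. Hence $W_0=\mathfrak h_1W_{-1}$.

Since $\dim\mathfrak s_1=\dim W_0$, we get $\mathfrak h_1=\mathfrak s_1$. Likewise $\mathfrak h_{-1}=\mathfrak s_{-1}$. As $W_0$ is non-zero and symplectic, $[\mathfrak s_{\pm1},\mathfrak s_{\pm1}]=\mathfrak s_{\pm2}$. So $\mathfrak h$ contains the subalgebra generated by the $\mathfrak s_j$ with $j\neq0$. That subalgebra is a non-zero ideal, hence is all of $\mathfrak s$. ∎

### Middle convolution

Let $D\subset\mathbb A^1$ be the set of the five roots of $f$, and put $Z=\mathbb A^1\setminus D$. For $t\in Z$, let $L_t$ be the rank one local system of $\sqrt{x-t}$. For a local system $U$ on $Z$ with coefficients in $\mathbb Q$, $\mathbb R$ or $\mathbb C$, the middle convolution $\operatorname{MC}(U)$ is the local system on $Z$ with fibres
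$$\operatorname{MC}(U)_t=H^1(\mathbb P^1,j_*(U\otimes L_t))=\operatorname{im}\big(H^1_c(Z\setminus\{t\},U\otimes L_t)\to H^1(Z\setminus\{t\},U\otimes L_t)\big).$$
Here $j$ is the inclusion of $Z\setminus\{t\}$ in $\mathbb P^1$. This functor is additive and commutes with extension of scalars.

We use the following results of Katz [Ka2, §2.9 and Chapters 5–6]; see also [DR, §1]. Let $U$ be an irreducible complex local system of rank at least two. Let $A_1,\dots,A_5,A_\infty$ be its local monodromies, with $A_1\cdots A_5A_\infty=1$, and put $W=\operatorname{MC}(U)$.

- **(M1)** $W$ is irreducible, and $\operatorname{MC}(W)\cong U$.
- **(M2)** $\operatorname{rk}W=\sum_{k=1}^5\operatorname{rk}(A_k-1)-\dim\ker(A_\infty+1)$.
- **(M3)** Suppose $A_k$ is semisimple without eigenvalue $-1$, where $k\le5$. Then the corresponding local monodromy $B_k$ of $W$ is semisimple. Its eigenvalues other than $1$ are the numbers $-\mu$, where $\mu\neq1$ runs through the eigenvalues of $A_k$ with multiplicity.
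- **(M4)** Suppose $A_\infty$ is semisimple without eigenvalue $1$. Then $B_\infty$ is semisimple, and each of its eigenvalues is $-1$ or the negative of an eigenvalue of $A_\infty$.

Call $(A_1,\dots,A_5)\in\mathrm O(N,\mathbb R)^5$ **admissible** if:

1. $A_k^3=1$ for all $k$, and $\operatorname{rk}(A_1-1)=2$;
2. $A_\infty=(A_1\cdots A_5)^{-1}$ satisfies $A_\infty^6=1$ and has no eigenvalue $1$;
3. the $A_k$ generate an absolutely irreducible group with trace ring $\mathbb Z[S^{-1}]$.

**Proposition 4.2.** *Let $S\neq\emptyset$, let $U$ be the complex local system of an admissible tuple, and suppose that $W=\operatorname{MC}(U)$ has rank $2r\ge4$. Then the pullback of $W$ extends to a local system $W_Y$ on $Y$. It has property $(P_S)$, and its monodromy is a Zariski dense subgroup of $\mathrm{Sp}_{2r}(\mathbb R)$.*

*If the tuple acts on a positive definite rational quadratic space of dimension $N$, then $W_Y$ is itself a $\mathbb Q$VHS of type $\{(1,0),(0,1)\}$.*

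*Proof.* **Rational models.** Let $M$ be an irreducible complex local system. A *model* of $M$ is a $\mathbb Q$-local system whose complexification is $M^{\oplus m}$ for some $m\ge1$. If $M$ has a model, its traces are rational. For any model and any prime $p$,
$$M\text{ has }p\text{-integral traces}\iff\text{the model has an invariant }\mathbb Z_{(p)}\text{-lattice}.\tag{$*$}$$
Indeed, a lattice makes all eigenvalues integral over $\mathbb Z_{(p)}$. Conversely, by Burnside's theorem the monodromy group contains a basis of the matrix algebra. If traces are $p$-integral, the group lies in the $\mathbb Z_{(p)}$-span of the dual basis for the trace form. Its own $\mathbb Z_{(p)}$-span is then finitely generated, which gives a lattice.

The same dual basis argument shows that the $\mathbb Q$-span of the monodromy group of $U$ has dimension $N^2$. With the action by left multiplication, it is a model $U_{\mathbb Q}$ of $U$. It carries the invariant positive definite rational form $\operatorname{tr}(ab^{\mathsf T})$. Under the last hypothesis of the proposition, we take for $U_{\mathbb Q}$ the given rational quadratic space instead.

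**Trace ring.** The local system $W_{\mathbb Q}=\operatorname{MC}(U_{\mathbb Q})$ is a model of $W$. By (M1), $\operatorname{MC}(W_{\mathbb Q})$ is a model of $U$.

If a $\mathbb Q$-local system has a $\mathbb Z_{(p)}$-lattice, so does its middle convolution: take the image of $H^1_c$ with lattice coefficients. By $(*)$, $U$ and $W$ have $p$-integral traces for the same primes $p$. A subring of $\mathbb Q$ is determined by the primes at which it is integral. So $W$ has trace ring $\mathbb Z[S^{-1}]$.

**Hodge structure.** The map $X\to\mathbb P^1$ is a $\mu_6$-cover, totally ramified over $D\cup\{\infty\}$. By conditions 1 and 2, the pullback of $U_{\mathbb Q}$ extends to a local system $\widetilde U$ on $X$. With its definite form, $\widetilde U$ is a $\mathbb Q$VHS of type $(0,0)$.

For $t\in Z$, let $C_t\to X$ be the double cover $w^2=x-t$. It is branched exactly at the six distinct points above $t$. So the $C_t$ form a smooth projective family over $Z$, with an action of $\mu_6\times\mu_2$.

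By Hodge theory with unitary coefficients (see [Zu]), the groups $H^1(C_t,\widetilde U)$ form a $\mathbb Q$VHS of type $\{(1,0),(0,1)\}$, polarized by the cup product. The summand on which $\mu_6$ acts trivially and $\mu_2$ acts by the sign character is $W_{\mathbb Q}$. So $W_{\mathbb Q}$ is a $\mathbb Q$VHS of the same type. Applying this argument to the real form of $U$ shows that $W$ has monodromy in $\mathrm{Sp}_{2r}(\mathbb R)$.

**Monodromy.** By (M3), each $B_k$ is semisimple with eigenvalues in $\{1,\zeta^{\pm1}\}$, and $\operatorname{rk}(B_1-1)=2$. The group generated by the $B_k$ is irreducible by (M1). It is infinite because it has a non-integral trace. By Lemma 4.1 it is Zariski dense.

**Passing to $Y$.** By (M3) and (M4), all local monodromies of $W$ have order dividing six. So the pullback of $W_{\mathbb Q}$ extends to $X$ as a local system. It also extends as a VHS, because the Siegel space is a bounded domain and the period map has removable singularities. Now pull back to $Y$.

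This replaces the monodromy group by a subgroup of finite index. That affects neither Zariski density in the connected group $\mathrm{Sp}_{2r}$ nor the existence of invariant lattices. So $W_Y$ is irreducible, and by $(*)$ its trace ring is $\mathbb Z[S^{-1}]$. It is a complex direct factor of any irreducible summand of the pulled-back $\mathbb Q$VHS. ∎

## 5. Proof of Theorem C

Put $R=\mathbb Z[S^{-1}]$, $\omega=e^{2\pi i/3}$, and $\nu=8\prod_{p\in S}p-1$. Then $\nu>0$, and $-\nu$ is a square in $\mathbb Q_p$ for every $p\in S$.

**Lemma 5.1.** *Let $G\subset\mathrm{SL}_N$ be a connected $\mathbb Q$-group such that $G(\mathbb R)$ is compact and $G(\mathbb Z[1/p])$ is Zariski dense for each $p\in S$. Let $\phi$ be an integer polynomial in the matrix entries that is non-constant on $G$. Let $G'\subset G$ be non-empty and Zariski open. Then there are elements $\gamma\in G(R)\cap G'$ with $\mathbb Z[\phi(\gamma)]=R$, and they give infinitely many values of $\phi$.*

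*Proof.* We add the primes one at a time, starting from $S'=\emptyset$ and $\gamma=1$. Suppose $\gamma\in G(\mathbb Z[S'^{-1}])$ and $\phi(\gamma)$ is non-integral at every prime of $S'$. Let $p\in S\setminus S'$.

Let $H\subset G(\mathbb Z[1/p])$ be the congruence subgroup whose level is a high power of $\prod_{q\in S'}q$. Then
$$\delta(h):=\phi(\gamma h)-\phi(\gamma)\in\mathbb Z[1/p]\quad\text{for all }h\in H.$$
The function $\delta$ is non-constant, and it is bounded on $G(\mathbb R)$. So the real points where it is an integer lie in a proper Zariski closed subset.

Since $H$ has finite index, it is Zariski dense. We can therefore choose $h\in H$ with $\delta(h)\notin\mathbb Z$ and $\gamma h\in G'$. Then $\phi(\gamma h)$ is non-integral at every prime of $S'\cup\{p\}$. This proves existence. Removing finitely many level sets of $\phi$ from $G'$ gives the last assertion. ∎

We apply the lemma to two kinds of group:

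- the special orthogonal group of a definite rational form of dimension at least four that is isotropic at each $p\in S$;
- the norm one group of a definite rational quaternion algebra that is split at each $p\in S$.

In both cases every $\mathbb Q$-simple factor of the simply connected cover is non-compact at $p$. By strong approximation [PR, Theorem 7.12], $G(\mathbb Z[1/p])$ is dense in $G(\mathbb R)$, hence Zariski dense.

### Admissible tuples for $r\ge4$

Let $d\ge2$. Give the rank $2d$ lattice $\mathbb Z[\omega]^d$ the form
$$|x_1|^2+\nu(|x_2|^2+\dots+|x_d|^2).$$
It is positive definite and isotropic at each $p\in S$. Let $G$ be its special orthogonal group. For $\gamma\in G$ put
$$P=\operatorname{diag}(\omega,1,\dots,1),\qquad Q=\operatorname{diag}(1,\omega,\dots,\omega),\qquad T=\gamma Q\gamma^{-1}.$$
Let $G'$ be the Zariski open set of $\gamma$ for which $P,Q,T$ generate the full algebra of $2d\times 2d$ matrices.

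We check that $G'$ is non-empty. Take a real orthonormal basis $e_1,\dots,e_{2d}$ such that $e_{2i-1},e_{2i}$ span the $i$-th coordinate plane. Since $Q$ commutes with a reflection, there is $\gamma\in G(\mathbb R)$ for which $T$ fixes $e_1$ and $e_{2d}$ and rotates each plane $\langle e_{2i},e_{2i+1}\rangle$, $1\le i<d$, through $2\pi/3$.

For this $\gamma$, the element $\frac19(1+Q+Q^2)(1+T+T^2)$ is the orthogonal projection onto $\mathbb Re_1$. Applying $PQ$ and $T$ alternately shows that $e_1$ is a cyclic vector for the algebra generated by $P,Q,T$. This algebra is closed under transposition, so it contains every rank one matrix. Thus $\gamma\in G'$.

Apply Lemma 5.1 to $\phi(\gamma)=\operatorname{tr}(Q^{-1}T)$. This function is non-constant, since on $G(\mathbb R)$ it equals $2d$ exactly when $T=Q$. We obtain infinitely many non-conjugate triples $(P,Q,T)$, each generating an absolutely irreducible group with trace ring $R$.

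The following tuples all generate this group. In each case $A_\infty$ has only the eigenvalues $\omega^{\pm1}$, so they are admissible. The last column comes from (M2).

| $(A_1,\dots,A_5)$ | $A_1\cdots A_5$ | $r$ |
|---|---|---|
| $(P,\ Q,\ 1,\ T,\ T^{-1})$ | $PQ$ | $3d-2$ |
| $(P,\ P,\ Q,\ T,\ T^{-1})$ | $P^2Q$ | $3d-1$ |
| $(P,\ P^{-1},\ PQ,\ T,\ T^{-1})$ | $PQ$ | $3d$ |

This covers every $r\ge4$, with tuples acting on rational quadratic spaces.

### Admissible tuples for $r=2,3$

In Hamilton's quaternions $\mathbb H$, the Hurwitz units
$$\xi_1=\tfrac12(1+i+j+k),\qquad \xi_2=\tfrac12(1+i-j-k),\qquad \xi_3=\xi_1\xi_2$$
have reduced trace $1$, hence cube $-1$. They generate a finite non-abelian group $\Phi$.

Choose an order $\mathcal O$ in a definite rational quaternion algebra split at $S$, as follows. If $2\notin S$, take the Hurwitz order. Otherwise take $\mathbb Z[\omega]\oplus\mathbb Z[\omega]J$, where $J^2=-\nu$ and $J\omega=\bar\omega J$. In either case we regard $\mathcal O$ as a subring of $\mathbb H$. It contains an element $\beta$ of reduced norm $1$ and reduced trace $1$.

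Apply Lemma 5.1 to the norm one group, acting on $\mathcal O$ by left multiplication, with $\phi(\gamma)=\operatorname{trd}(\beta^{-1}\eta)$ and $\eta=\gamma\beta\gamma^{-1}$. We obtain infinitely many values of $\phi$ for which $\langle\beta,\eta\rangle\subset\mathrm{SU}(2)$ has trace ring $R$.

Such a group is infinite. Its generators have order six, so they do not commute. It cannot lie in the normalizer of a circle, where all elements outside the circle have order four. So it is dense in $\mathrm{SU}(2)$.

Define $A_k\in\mathrm{SO}(\mathbb H)$ by $A_k(x)=a_kxb_k^{-1}$, where:

| $r$ | $(a_1,\dots,a_5)$ | $(b_1,\dots,b_5)$ |
|---|---|---|
| $2$ | $(\xi_1,\ \xi_2,\ \xi_3,\ \xi_3,\ 1)$ | $(\beta,\ \beta^{-1},\ \eta,\ \eta^{-1},\ 1)$ |
| $3$ | $(\xi_1,\ \xi_2,\ \xi_3^{-1},\ \xi_3,\ \xi_3^{-1})$ | $(\beta,\ \beta,\ \beta,\ \eta,\ \eta^{-1})$ |

Each non-trivial $A_k$ has eigenvalues $1,1,\omega,\bar\omega$, and $A_1\cdots A_5=-1$. By (M2), the middle convolution has rank $8-4=4$ or $10-4=6$ respectively.

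The pairs $(a_k,b_k)$ generate a dense subgroup of $\Phi\times\mathrm{SU}(2)$, because the kernel of its projection to $\Phi$ has finite index. This subgroup acts irreducibly on $\mathbb H\otimes_{\mathbb R}\mathbb C=\mathbb C^2\otimes\mathbb C^2$.

The traces are the products $\operatorname{trd}(a)\operatorname{trd}(b)$, which lie in $R$. They are unbounded at each $p\in S$: take an element with second component $\beta^{-1}\eta$ and raise it to powers divisible by $|\Phi|$. So the trace ring is $R$, and the tuples are admissible. If $2\notin S$, they act on the rational Hamilton quaternions.

### End of the proof

For each $r\ge2$ we have found infinitely many non-isomorphic $U$ to which Proposition 4.2 applies. By (M1), their middle convolutions $W$ are non-isomorphic. By Frobenius reciprocity, only finitely many irreducible representations have a given restriction to a subgroup of finite index. So the $W_Y$ fall into infinitely many isomorphism classes.

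By Riemann–Hurwitz, $X$ has genus $10$. For $k\ge0$, a connected double cover of $X$ with $2k$ branch points has genus $19+k$. The sets $D\cup\{\infty\}$ form infinitely many $\mathrm{PGL}_2$-orbits, and a curve of genus at least two has only finitely many quotients by groups of automorphisms. So there are infinitely many non-isomorphic $Y$ in each of these genera. ∎
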